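\documentclass[11pt,a4paper]{amsart}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\title[The Arnoux--Yoccoz mapping classes via a shear]{The Arnoux--Yoccoz mapping classes via a shear of two parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Liechti and Strenner proved that every Arnoux--Yoccoz mapping class factors into two Dehn twists and a rotation. We derive this factorization directly from the definition, by cutting the surface into two parallelograms and two triangles and shearing the parallelograms.
\end{abstract}

\maketitle

\section{Introduction}

For every $g\ge 3$, Arnoux and Yoccoz~\cite{AY} found a pseudo-Anosov mapping class~$\tilde h_g$ of the closed orientable surface~$S_g$ whose stretch factor has degree~$g$. It is defined by the self-similarity of a measured foliation. Liechti and Strenner~\cite{LS} expressed it in terms of Dehn twists, answering a question of Margalit~\cite[Section~10]{Mar}. The purpose of this note is to give an elementary proof of their theorem.

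View $S_g$ as the boundary of a thickened disk with $g$ symmetrically placed holes, as on the left of Figure~\ref{fig:surfaces}. Let $\gamma$ be the outer rim, $\gamma'$ the rim of one hole, and $a$ the radial curve that passes through this hole and around the outer rim. Positive Dehn twists turn right, as seen from outside. Let
\begin{equation}\label{eq:b}
b=T_{\gamma'}T_\gamma^{-1}(a).
\end{equation}
Thus $b$ follows $a$, except that it turns right to run once around the hole and turns left to run once around the outer rim.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{thm:or}
Let $g\ge3$, and let $r$ be the rotation of $S_g$ through $2\pi/g$ or through $-2\pi/g$. Then $\tilde h_g$ is conjugate to $r\circ T_a\circ T_b^{-1}$.
\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[thick] (0,0) circle (2.2);
\foreach \k in {0,...,6}{
  \begin{scope}[rotate=\k*360/7]
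  \draw[thick] (0,-1.35) circle (0.3);
  \end{scope}}
\draw[red,very thick] (0,-1.65) to[bend right=30] (0,-2.2);
\draw[red,very thick,densely dashed] (0,-1.65) to[bend left=30] (0,-2.2);
\draw[blue,very thick] (0,2.2) .. controls (0.35,2.2) and (0.7,1.93) .. (60:2.02)
  arc (60:-70:2.02) .. controls (0.35,-2.02) and (0.45,-1.7) .. (0.45,-1.35)
  .. controls (0.45,-1.05) and (0.2,-1.05) .. (0,-1.05);
\draw[blue,very thick,dashed,xscale=-1] (0,2.2) .. controls (0.35,2.2) and (0.7,1.93) .. (60:2.02)
  arc (60:-70:2.02) .. controls (0.35,-2.02) and (0.45,-1.7) .. (0.45,-1.35)
  .. controls (0.45,-1.05) and (0.2,-1.05) .. (0,-1.05);
\node[red] at (0,-2.45) {$a$};
\node[blue] at (1.75,-0.4) {$b$};
\node at (45:2.45) {$\gamma$};
\node at (0,-1.35) {\small$\gamma'$};
\begin{scope}[xshift=6cm]
\foreach \k in {0,...,6}{
  \begin{scope}[rotate=\k*360/7]
  \draw[thick] (110:1.5) .. controls (110:2.4) and (82:2.4) .. (82:1.5);
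  \draw[thick] (98:1.5) .. controls (98:2.4) and (70:2.4) .. (70:1.5);
  \draw[thick] (82:1.5) arc (82:98:1.5);
  \draw[thick] (110:1.5) arc (110:121.43:1.5);
  \end{scope}}
\draw[thick] (0,0) circle (0.3);
\draw (45:0.3) -- (225:0.3) (135:0.3) -- (315:0.3);
\draw[violet,very thick] (-0.3,0) .. controls (-0.8,0) and (104:0.9) .. (104:1.5)
  .. controls (104:2.33) and (76:2.33) .. (76:1.5)
  .. controls (76:0.9) and (0.8,0) .. (0.3,0);
\node[violet] at (0,0.95) {$c$};
\node at (-0.7,0.75) {$+$};
\node at (0.7,0.75) {$-$};
\end{scope}
\end{tikzpicture}
\caption{The curves $a$, $b$ and $c$ for $g=7$. Dashed arcs lie on the back.}
\label{fig:surfaces}
\end{figure}

There is a companion mapping class $h_g$ on the nonorientable surface $N_{g+1}$. To build this surface, take a planar disk with a crosscap, attach $g$ twisted bands as on the right of Figure~\ref{fig:surfaces}, and cap off the boundary. Let $c$ be the curve that runs once through one band and once through the crosscap. With respect to the plane, we let $T_c$ twist positively at the foot of this band that comes first in the clockwise order, and hence negatively at the other foot.

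\begin{theorem}[{\cite[Theorem 1.2]{LS}}]\label{thm:nonor}
Let $g\ge 3$, and let $r$ be the rotation of $N_{g+1}$ through $2\pi/g$ or through $-2\pi/g$. Then $h_g$ is conjugate to $r\circ T_c$.
\end{theorem}

In~\cite{LS} the curves and directions are specified by drawings, whereas we have specified them in words. We will see that, just as there, $a$ and $b$ are the two lifts of~$c$, and $T_c$ is the twist that carries the core of the crosscap to the core of the band.

Both theorems come from one computation. The Arnoux--Yoccoz surface contains two annuli on which the foliation is given by a linear form $\ell_1\,du+s\,dy$, and the Dehn twist $(u,y)\mapsto(u,y-u)$ pulls this form back to $(\ell_1-s)\,du+s\,dy$. This subtraction is precisely the self-similarity that defines~$\tilde h_g$.

\subsection*{History and motivation}

The only earlier proof we know of is the one in~\cite{LS}. It starts from $r\circ T_c$, checks that a power of this map arises from Penner's construction~\cite{Pen}, computes a Perron--Frobenius measure on an invariant bigon track, and redraws the resulting foliation until it can be compared with that of~$h_g$. Theorem~\ref{thm:or} is then deduced using the result of~\cite{Str} that $h_g$ lifts to~$\tilde h_g$. We need none of these steps, and we never use that any map is pseudo-Anosov. Instead we write down a representative of $\tilde h_g$ that is already factored. Two ideas are retained from~\cite{LS}: following the curve $\gamma$ under the twist, and recognizing the surface with $g$ holes by cutting it into sectors.

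The other ingredients also have precedents. The subtraction $\ell_1\mapsto\ell_1-s$ is the induction step of Arnoux and Rauzy~\cite{AR}. Dynnikov, Hubert and Skripchenko~\cite[Section~3]{DHS} carry it out on the surface by passing to a new transversal. The effect of a twist on a linear foliation of an annulus is the familiar rule for Dehn--Thurston twist parameters, compare~\cite[Expos\'e~6]{FLP}. The involution $\iota$ below appears in the work of Bowman~\cite{Bow} and Strenner~\cite{Str}. What we add is the decomposition into four pieces, in which the induction step is visibly a pair of Dehn twists.

\subsection*{Generalizations}

The computation works for arbitrary interval lengths. At the end of the note we apply it to other products of twists, including those that Liechti and Strenner expected to belong to the Arnoux--Rauzy family.

\section{Background}

\subsection{The orientable Arnoux--Yoccoz examples}\label{sec:or}

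Let $\ell=(\ell_1,\dots,\ell_g)$ be a vector of positive numbers, with indices read modulo~$g$. Put
\[
s=\ell_2+\dots+\ell_g,\qquad L=\ell_1+s,\qquad \iota(x,y)=(x+L,1-y).
\]
The glide reflection $\iota$ acts on the strip $\R\times[0,1]$. Divide the top edge of the strip into consecutive intervals $\dots,E_1,E_1',E_2,E_2',\dots$, where $E_i$ and $E_i'$ have length~$\ell_i$ and $E_1$ begins at $x=0$. Take the quotient of the strip by the translation~$\iota^2$, and glue
\[
E_i \text{ to } \iota^{-1}(E_i')\qquad\text{and}\qquad E_i'\text{ to }\iota(E_i)
\]
by translations. The result is a closed oriented surface $X(\ell)$. The endpoints of the intervals give two vertices, so the genus is~$g$. The form $dx$ defines a measured foliation $\calF(\ell)$ with vertical leaves. The map $\iota$ induces a free, orientation-reversing involution of $X(\ell)$ that preserves~$dx$.

Let $\gamma$ be the curve $y=\frac12$. Join the midpoints of $E_1$ and $E_1'$ through the interior of the strip by an arc $\delta$ along which $x$ is strictly increasing, and let $\gamma'$ be the simple closed curve $\delta\cup\iota(\delta)$. Different choices of $\delta$ are related by sliding along the leaves.

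Now let $\alpha\in(0,1)$ solve $\alpha+\dots+\alpha^g=1$ and take $\ell=(\alpha,\dots,\alpha^g)$. By definition (see~\cite{AY} and~\cite[Section~2.1]{LS}), $\tilde h_g$ is the class of any orientation-preserving homeomorphism $h$ of $X(\ell)$ such that
\begin{equation}\label{eq:def}
h(\gamma)=\gamma'\qquad\text{and}\qquad h(\calF(\ell))=\alpha^{-1}\calF(\ell).
\end{equation}
For a piecewise affine $h$, the second condition follows from $h^*dx=\alpha\,dx$.

We recall why the class is unique. Two solutions of~\eqref{eq:def} differ by a map that preserves $\gamma$ and the measured foliation. The leaves coming from the vertices divide each side of $\gamma$ into intervals of lengths $\alpha,\alpha,\dots,\alpha^g,\alpha^g$. For $g\ge3$ this cyclic sequence has no rotational or mirror symmetry. So the map fixes $\gamma$ pointwise, and it slides along the leaves to the identity.

\subsection{The nonorientable Arnoux--Yoccoz examples}

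The quotient $X(\ell)/\iota$ is a M\"obius strip whose boundary intervals $E_i$ and $E_i'$ are glued by translations. For $\ell=(\alpha,\dots,\alpha^g)$, the class $h_g$ is defined by the conditions~\eqref{eq:def} on this quotient, see~\cite[Section~5]{Str} and~\cite[Section~2.2]{LS}.

\subsection{Dehn twists}

The positive Dehn twist of the annulus $[0,1]\times\R/\Z$ is $(u,y)\mapsto(u,y-u)$. We use two standard facts about a closed oriented surface~\cite[Propositions~1.10 and~3.12]{FM}. First, homotopic essential simple closed curves are isotopic. Second, if two simple closed curves $p$ and $q$ cross exactly once, then up to isotopy
\begin{equation}\label{eq:once}
T_p(q)=T_q^{-1}(p).
\end{equation}

\section{Proofs}

Let $A$ be the parallelogram with top side $E_1=[0,\ell_1]\times\{1\}$ and bottom side $\iota^{-1}(E_1')=[-s,\ell_1-s]\times\{0\}$. Let $\Delta$ be the triangle with apex $(\ell_1,1)$ and base
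\[
[\ell_1-s,\ell_1+s]\times\{0\}=\iota^{-1}(E_2\cup E_2'\cup\dots\cup E_g\cup E_g').
\]
The pieces $A$, $\Delta$, $\iota(A)$, $\iota(\Delta)$ tile $X(\ell)$, see Figure~\ref{fig:pieces}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.1cm,y=2.2cm]
\fill[gray!20] (0,1) -- (2.8,1) -- (1.2,0) -- (-1.6,0) -- cycle;
\fill[gray!20] (2.8,1) -- (5.6,1) -- (7.2,0) -- (4.4,0) -- cycle;
\draw (0,1) -- (8.8,1) -- (7.2,0) -- (-1.6,0) -- cycle;
\draw (1.2,0) -- (2.8,1) -- (4.4,0) (5.6,1) -- (7.2,0);
\foreach \x in {0,2.8,5.6,6.6,7.6,8.2,8.8} \fill (\x,1) circle (1.5pt);
\foreach \x in {-1.6,1.2,2.2,3.2,3.8,4.4,7.2} \fill (\x,0) circle (1.5pt);
\foreach \x/\t in {1.4/E_1,4.2/E_1',6.1/E_2,7.1/E_2',7.9/E_3,8.5/E_3'}
  \node[above] at (\x,1) {\small$\t$};
\foreach \x/\t in {-0.2/E_1,1.7/E_2',2.7/E_2,3.5/E_3',4.1/E_3,5.8/E_1'}
  \node[below] at (\x,0) {\small$\t$};
\draw[dashed] (-0.8,0.5) -- (8,0.5) node[right] {$\gamma$};
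\draw[red,thick] (1.4,1) -- (-0.2,0);
\draw[blue,thick] (4.2,1) -- (5.8,0);
\node[red] at (0.75,0.75) {$a$};
\node[blue] at (4.85,0.77) {$b$};
\draw[ultra thick] (-0.8,0.5) -- (-0.2,0);
\draw[ultra thick] (1.4,1) -- (2,0.5) -- (3.6,0.5) -- (4.2,1);
\draw[ultra thick] (5.8,0) -- (6.4,0.5) -- (8,0.5);
\node at (0.85,0.22) {$A$};
\node at (2.8,0.22) {$\Delta$};
\node at (4.75,0.22) {$\iota(A)$};
\node at (7.2,0.76) {$\iota(\Delta)$};
\end{tikzpicture}
\caption{The four pieces for $g=3$. Intervals with the same label are glued. The bold curve is $T(\gamma)$.}
\label{fig:pieces}
\end{figure}

The top of $A$ is glued to its bottom. So $A$ becomes an annulus, with positively oriented coordinates $(u,y)\in[0,1]\times\R/\Z$ given by
\begin{equation}\label{eq:coord}
x=\ell_1u+s(y-1),\qquad 0\le y\le1 .
\end{equation}
Let $a$ be its core $u=\frac12$ and let $b=\iota(a)$. Define a homeomorphism $T$ of $X(\ell)$ by
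\[
T(u,y)=(u,y-u)\ \text{ on }A,\qquad T=\mathrm{id}\ \text{ on }\Delta,\qquad T\circ\iota=\iota\circ T.
\]
Since $\iota$ reverses the orientation, $T$ represents $T_a\circ T_b^{-1}$.

For two positive vectors $m$ and $\ell$, define $\Phi\colon X(m)\to X(\ell)$ piece by piece. On $A$ it is the identity in the coordinates $(u,y)$. On $\Delta$ it maps each interval of the base affinely to the corresponding interval, and it is extended by coning from the apex. On the other two pieces it is determined by $\Phi\circ\iota=\iota\circ\Phi$. The homeomorphism $\Phi$ preserves $y$, maps each $E_i$ and $E_i'$ affinely to its namesake, and commutes with~$T$.

\begin{lemma}\label{lem:twist}
The curve $T(\gamma)$ is isotopic to $\gamma'$. If $\ell_1>s$, then $T(\gamma)=\gamma'$ for a suitable choice of $\delta$, and the map
\[
T\circ\Phi\colon X(\ell_1-s,\ell_2,\dots,\ell_g)\to X(\ell_1,\ell_2,\dots,\ell_g)
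\]
pulls $dx$ back to $dx$.
\end{lemma}

\begin{proof}
By~\eqref{eq:coord}, on $A$ we have
\begin{equation}\label{eq:key}
T^*dx=\ell_1\,du+s\,(dy-du)=(\ell_1-s)\,du+s\,dy .
\end{equation}
If $\ell_1>s$, this is the form $dx$ of $X(\ell_1-s,\ell_2,\dots,\ell_g)$ in the same coordinates. On $\Delta$ the map $T\circ\Phi$ is a translation, because $\ell_2,\dots,\ell_g$ are unchanged. The last claim now follows from $\iota^*dx=dx$.

Starting at the midpoint of $E_1$, the curve $T(\gamma)$ descends in $A$ to height~$\frac12$, crosses $\Delta$ horizontally, and rises in $\iota(A)$ to the midpoint of $E_1'$. The rest of $T(\gamma)$ is the image of this arc under~$\iota$. The arc has the same endpoints in the strip as~$\delta$, so $T(\gamma)$ is homotopic, hence isotopic, to~$\gamma'$. If $\ell_1>s$, then $x$ increases along the arc by~\eqref{eq:key}, and we may take it as~$\delta$.
\end{proof}

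Write $\one=(1,\dots,1)$. The translation $(x,y)\mapsto(x+2,y)$ induces a homeomorphism $r$ of $X(\one)$ of order~$g$. We transport $r$ to every $X(\ell)$ by~$\Phi$.

\begin{proposition}\label{prop:main}
For $\ell=(\alpha,\dots,\alpha^g)$, the map $T\circ r$ represents $\tilde h_g$ on $X(\ell)$ and $h_g$ on $X(\ell)/\iota$.
\end{proposition}

\begin{proof}
Since $\alpha^2+\dots+\alpha^{g+1}=\alpha$, we have $\ell_1-s=\alpha^{g+1}>0$. Thus
\[
m=(\ell_1-s,\ell_2,\dots,\ell_g)=(\alpha^{g+1},\alpha^2,\dots,\alpha^g)
\]
is a cyclic shift of $\alpha\ell$. Consequently $R(x,y)=(\alpha x+2\alpha^{g+1},y)$ defines a homeomorphism $X(\ell)\to X(m)$, taking $E_i$ to $E_{i+1}$ and $E_i'$ to $E_{i+1}'$. Put
\[
h=T\circ\Phi\circ R .
\]
Both $R$ and $\Phi$ preserve $\gamma$, so Lemma~\ref{lem:twist} gives $h(\gamma)=\gamma'$ and $h^*dx=R^*dx=\alpha\,dx$. Hence $h$ represents $\tilde h_g$. As $h$ commutes with~$\iota$, it descends to a representative of~$h_g$.

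On the strip, $\Phi\circ R$ and $r$ both preserve $y$, are increasing in~$x$, and commute with~$\iota$. They agree on the boundary, since both map $E_i$ and $E_i'$ affinely onto $E_{i+1}$ and $E_{i+1}'$. These properties pass to convex combinations. So $(1-t)\,\Phi\circ R+t\,r$, for $0\le t\le 1$, is an isotopy that descends to $X(\ell)$ and to $X(\ell)/\iota$. On both surfaces $h$ is therefore isotopic to $T\circ r$.
\end{proof}

Conjugating by $\Phi$ and by $r$, we find that $\tilde h_g$ and $h_g$ are conjugate to $r\circ T$ on $X(\one)$ and on $X(\one)/\iota$, respectively. It remains to recognize these two surfaces in Figure~\ref{fig:surfaces}.

\begin{proof}[Proof of Theorem~\ref{thm:nonor}]
Draw $\R/2g\Z\times[\frac12,1]$ as a round annulus in the plane, with $y$ increasing outwards and $x$ increasing clockwise. This respects the orientation. In $X(\one)/\iota$ the inner circle becomes a crosscap. After a small disk around the single vertex is removed, the gluing of $E_i$ to the adjacent interval $E_i'$ becomes a twisted band. This is the surface of the theorem, and $r$ is the clockwise rotation through $2\pi/g$.

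The common image of $a$ and $b$ runs once through the first band and once through the crosscap, so it is~$c$. The map $T$ descends to the twist about $c$ that is positive at $E_1$ and negative at $E_1'$, which is~$T_c$. Finally, the reflection $x\mapsto2-x$ preserves $c$, exchanges $E_1$ and $E_1'$, and reverses the orientation of the plane. So it commutes with $T_c$. It also conjugates $r$ to~$r^{-1}$, which settles the other direction of rotation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:or}]
We work in $X(\one)$ and choose $\delta$ close to the top edge, so that $\gamma'$ misses~$\gamma$. The curve $a$ crosses $\gamma$ once, and it crosses $\gamma'$ once, at the midpoint of~$E_1$. Applying $\iota$, we see that $b$ also crosses each of them once. Lemma~\ref{lem:twist} says that $T_a(\gamma)=T_b(\gamma')$ up to isotopy, and~\eqref{eq:once} turns this into $T_\gamma^{-1}(a)=T_{\gamma'}^{-1}(b)$. So~\eqref{eq:b} holds in $X(\one)$. It therefore suffices to find an orientation-preserving homeomorphism $X(\one)\to S_g$ that matches $r$, $a$, $\gamma$ and~$\gamma'$.

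Let $W\subset X(\one)$ be the image of the parallelogram with top side $E_1\cup E_1'$ and bottom side $\iota^{-1}(E_1\cup E_1')$. Gluing its two slanted sides would give a torus, so $W$ is a torus slit along an arc. Let $W'\subset S_g$ be the sector of angle $2\pi/g$ centered on~$a$. Whichever way $S_g$ is rotated, $W$ and $W'$ share the following description. Each is a one-holed torus bounded by two arcs $\sigma$ and $r(\sigma)$ joining the fixed points of~$r$, and its $g$ rotated copies, glued cyclically, form the whole surface. Each contains the curves $a$ and~$\gamma'$, which cross once, and an arc of $\gamma$ from $\sigma$ to $r(\sigma)$, which crosses $a$ once and misses~$\gamma'$.

In both sectors, orient this arc from $\sigma$ to $r(\sigma)$, and then orient $a$ and $\gamma'$ so that the crossings $(\gamma,a)$ and $(\gamma',a)$ are positive. Cutting along $a\cup\gamma'$ leaves a square with a hole. The two halves of the arc join the hole to the two $a$-sides and cut the square into two disks. Matching the disks gives an orientation-preserving homeomorphism $\phi\colon W\to W'$ that respects $a$, $\gamma'$ and the oriented arc. On the boundary, the ends of the arc alternate with the two fixed points, so we can adjust $\phi$ in a collar to have $\phi(\sigma)=\sigma$ and $\phi\circ r=r\circ\phi$ on~$\sigma$. The $r$-equivariant extension of $\phi$ is the required homeomorphism.
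\end{proof}

\subsection*{A remark on the Arnoux--Rauzy family}

Identify all the surfaces $X(\ell)$ by the maps~$\Phi$. Translation by $2\ell_g$ takes $\calF(\ell)$ to $\calF(\ell_g,\ell_1,\dots,\ell_{g-1})$, and it is isotopic to $r$ by the interpolation in the proof of Proposition~\ref{prop:main}. By Lemma~\ref{lem:twist}, the map $r^{i-1}Tr^{1-i}$ therefore takes $\calF(\ell)$ to $\calF(M_i\ell)$ up to isotopy, where the matrix $M_i$ replaces $\ell_i$ by $\ell_1+\dots+\ell_g$. All these maps and isotopies commute with~$\iota$.

A product of the $M_i$ in which every index occurs has positive entries. Hence it has a positive eigenvector~$\ell$ with an eigenvalue $\lambda>1$, and the corresponding product of the twists $T_{r^{i-1}(c)}$ takes the quotient of $\calF(\ell)$ to $\lambda$ times itself, up to isotopy. For $g=3$, the first return map of $\calF(\ell)$ to $\gamma$ is an interval exchange of Arnoux and Rauzy~\cite{AR}, and the $M_i$ are the matrices of their induction. This applies in particular to the classes $T_{r^{-2}(c)}\circ T_{r^{-1}(c)}\circ T_c^k$, $k\ge1$, mentioned in~\cite[Section~1]{LS}.

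\end{document}
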